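# A one-paragraph proof of the acyclic bound on inversion diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arana, Bellitto, Buffière, Chuet, Pierron and Reinald proved that the inversion diameter of a graph is at most $\max(4\chi_a-7,2)$, where $\chi_a$ is the acyclic chromatic number. Wang and Yang improved this to the sharp bound $2\chi_a-2$. We prove the sharp bound in one paragraph, by induction on the number of edges. The proof uses no homomorphisms, no linear algebra and no earlier results, and it does not need the colouring to be proper. We also give a short proof of sharpness.

## 1. Introduction

Graphs are simple, and finite unless stated otherwise. To *invert* a set $X$ of vertices in an oriented graph is to reverse every arc with both ends in $X$. The *inversion diameter* $\operatorname{diam}(G)$ is the least $t$ such that any orientation of $G$ can be turned into any other by at most $t$ inversions.

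The *acyclic chromatic number* $\chi_a(G)$ is the least number of colours in a proper colouring in which any two colour classes induce a forest. Requiring a star forest instead gives the *star chromatic number* $\chi_s(G)$, so $\chi_a(G)\le\chi_s(G)$.

### Known results

Havet, Hörsch and Rambaud [2] introduced the inversion diameter and bounded it by a quadratic function of $\chi_a$. The leading theorem of Arana et al. [1, Theorem 1.3] is the first linear bound:

$$\operatorname{diam}(G)\le\max(4\chi_a(G)-7,\,2)\le\max(4\chi_s(G)-7,\,2).\tag{1}$$

Their proof maps $G$ homomorphically to a 2-edge-coloured Zielonka graph, using a theorem of Raspaud and Sopena [3]. It then reduces that graph by two inductions that create and delete twins.

The best known bound, which also has the simplest previous proof that we know of, is due to Wang and Yang [5, Theorem 1.1]:

$$\operatorname{diam}(G)\le 2\chi_a(G)-2.\tag{2}$$

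They translate the problem into one about scalar products over $\mathbb F_2$. With $k=\chi_a(G)$, they solve a linear system on each two-coloured forest and assemble the solutions into vectors of $\mathbb F_2^{2k}$, using a totally isotropic subspace. A second construction, with a parity correction and a verification by cases, removes two coordinates.

Wang and Yang deduce that (2) is sharp from a theorem of Wang, Wang, Yang and Lu [4]: for every $r\ge1$, some graph of treewidth $r$ has inversion diameter $2r$. The proof in [4] takes several pages.

### What is new

Our main contribution is a direct proof of (1) and (2), in the following slightly stronger form.

**Theorem 1.** *Let $k\ge2$. Suppose that $V(G)$ is partitioned into sets $V_1,\dots,V_k$, not necessarily independent, such that $G[V_i\cup V_j]$ is a forest whenever $i\ne j$. Then $\operatorname{diam}(G)\le 2k-2$.*

This gives (2), since a graph with $\chi_a=1$ has no edges. In turn (2) gives (1), since $2k-2\le2$ for $k\le2$ and $2k-2\le4k-7$ for $k\ge3$.

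Section 2 contains the entire proof of Theorem 1. Section 3, which is not needed for the upper bounds, gives a new short proof of the lower bound of [4]. We do not treat the separate results of [1] on planar graphs, triangle-free graphs and subdivisions.

## 2. The proof

Write $+$ for symmetric difference. When a list of sets is inverted, an edge ends up reversed exactly when an odd number of the sets contain both of its ends. In particular, two equal sets cancel.

To *toggle* a vertex $u$ in a set $X$ is to replace $X$ by $X+\{u\}$. This changes the final direction of exactly the edges from $u$ to $X$. Doing it in several sets gives the following rule.

> $(*)$ Toggling $u$ in the sets $Z_1,\dots,Z_m$ of the list changes the final direction of exactly the edges $uw$ with $w\in Z_1+\dots+Z_m$.

**Proof of Theorem 1.** We show, by induction on the number of edges, that any orientation of $G$ can be turned into any other by inverting $2k$ sets $X_1,Y_1,\dots,X_k,Y_k$ such that

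$$X_i+Y_i=V_i+V_k\qquad\text{for all } i.\tag{3}$$

This suffices, because $X_k=Y_k$, so these two sets cancel. If $G$ has no edges, take $X_i=V_i$ and $Y_i=V_k$. Otherwise some forest $G[V_i\cup V_j]$ with $i\neq j$ has an edge, and hence a leaf $u$. Let $e$ be the only edge of this forest at $u$. The sets given by induction for $G-e$ orient every edge of $G$ correctly, except possibly $e$. If $e$ is wrong, toggle $u$ in $X_i,Y_i,X_j,Y_j$. This preserves (3). By $(*)$, it changes exactly the edges from $u$ to

$$X_i+Y_i+X_j+Y_j=V_i+V_j=V_i\cup V_j,$$

and $e$ is the only such edge. $\blacksquare$

### Relation to earlier proofs

For $k=2$, the proof inverts two complementary sets, as does the proof in [2] that forests have inversion diameter at most 2. The general idea of repairing an edge by changing which sets contain one of its ends appears in [1, Section 5].

Read as sets, the final vectors of Wang and Yang also satisfy (3) for $i<k$. The new point is that (3) alone is an induction invariant, so the sets never have to be written down. This removes the vector formulation, the linear systems and the explicit formulas. The cancelling pair $X_k=Y_k$ lets one move serve every pair of colours, which removes the dimension reduction and its cases.

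### The hypothesis is strictly weaker than $\chi_a\le k$

Take $K_4$, keep one edge $xy$, and replace each of the other five edges by three paths of length two. In an acyclic 3-colouring, the two ends of three such paths must have different colours, since otherwise two of the paths form a two-coloured 4-cycle. The four original vertices would then need four colours. So $\chi_a\ge4$, and (2) gives at best 6.

Now give $x$ and $y$ colour 1, and give the other two original vertices colours 2 and 3. Give each new vertex the colour missing from its two neighbours. Every cycle passes through a new vertex, and so contains all three colours. Theorem 1 therefore gives the bound 4.

## 3. A short proof of sharpness

**Theorem 2** ([4, 5]). *For every $r\ge1$ there is a graph $G$ of treewidth at most $r$ with $\chi_a(G)=r+1$ and $\operatorname{diam}(G)=2r$.*

We use essentially the graphs of [4]. The argument there studies cliques whose vectors span a nearly self-orthogonal space. We instead allow an arbitrary symmetric bilinear form, which makes an induction on $r$ possible.

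Consider a possibly infinite graph with an edge labelling $\pi:E\to\mathbb F_2$.

- It is *$r$-rich* if, for every clique $K$ with $0\le|K|\le r$ and every map $b:K\to\mathbb F_2$, some vertex $v$ is adjacent to all of $K$ and has $\pi(vw)=b(w)$ for all $w\in K$. Taking $K=\varnothing$ shows that such a graph has a vertex.
- A *representation* of it consists of a finite-dimensional $\mathbb F_2$-space $W$, a symmetric bilinear form $B$ on $W$ (possibly degenerate), and vectors $x_v\in W$ with $B(x_u,x_v)=\pi(uv)$ for every edge $uv$.

**Lemma 3.** *Every representation of an $r$-rich graph has $\dim W\ge2r$.*

**Proof.** We use induction on $r$. The case $r=0$ is trivial, so let $r\ge1$.

We may assume that $B(x_a,x_a)=0$ for some vertex $a$. Indeed, the map $q(x)=B(x,x)$ is linear over $\mathbb F_2$. If $q(x_v)=1$ for all $v$, replace $B(x,y)$ by $B(x,y)+q(x)q(y)$, and replace $\pi$ by $\pi+1$. The result is again a representation of an $r$-rich graph, and now every $x_v$ is orthogonal to itself.

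By richness, $a$ lies on an edge labelled 1. Hence $U=\{x\in W:B(x_a,x)=0\}$ is a hyperplane, and $x_a$ is a nonzero vector in it. Since $x_a$ is orthogonal to all of $U$, the form $B$ descends to $U/\langle x_a\rangle$, a space of dimension $\dim W-2$.

The vertices joined to $a$ by an edge labelled 0 induce an $(r-1)$-rich graph: apply richness to $K\cup\{a\}$ with $b(a)=0$. Their vectors lie in $U$, so this graph has a representation in $U/\langle x_a\rangle$. By induction, $\dim W-2\ge2(r-1)$. $\blacksquare$

**Proof of Theorem 2.** Let $G_0$ be a single vertex. Obtain $G_{n+1}$ from $G_n$ as follows. For every clique $K$ of $G_n$ with $0\le|K|\le r$ and every $b:K\to\mathbb F_2$, add a new vertex with neighbourhood $K$, and label its edges according to $b$. The union $G_\infty$ of these finite graphs is $r$-rich.

Suppose that $\operatorname{diam}(G_n)\le 2r-1$ for every $n$. Take two orientations of $G_n$ that differ exactly on the edges labelled 1, and $2r-1$ sets (possibly empty) whose inversion turns one into the other. As in [2], let $x_v\in\mathbb F_2^{2r-1}$ record which sets contain $v$. Then $x_u\cdot x_v=\pi(uv)$ for every edge $uv$ of $G_n$.

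So each $G_n$ has a nonempty finite set of vector assignments with this property, and each assignment for $G_{n+1}$ restricts to one for $G_n$. König's infinity lemma gives such an assignment for $G_\infty$, contradicting Lemma 3. Hence some $G=G_n$ has $\operatorname{diam}(G)\ge2r$.

Order the vertices of $G$ by time of creation, breaking ties arbitrarily. The earlier neighbours of each vertex form a clique of size at most $r$. Thus $G$ has treewidth at most $r$, and greedy colouring uses at most $r+1$ colours. This colouring is acyclic, because the last vertex of any cycle forms a triangle with its two neighbours on the cycle. By (2),

$$2r\le\operatorname{diam}(G)\le2\chi_a(G)-2\le2r,$$

so equality holds throughout. $\blacksquare$
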